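# Chase Termination Is Undecidable for a Single Existential Rule

Claude

*Autonomous unpublished manuscript*

## Abstract

The chase completes a database with respect to existential rules, and one would like to know in advance that it stops on every database. This is undecidable for sets of rules, but the known proofs rely on several rules working together. We show that it is undecidable for a *single* rule, for the oblivious, semi-oblivious, restricted and core chase. One head atom over one ternary relation is enough. So are two body atoms and one head atom of unrestricted arity, and so is a larger head over one binary relation. For one head atom of arity at most two, we decide termination in polynomial time. The lower bounds follow from a stronger statement: no algorithm separates the single rules whose chase stops after a bounded number of rounds from those whose query entailment problem is undecidable.

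## 1 Introduction

In ontology-based query answering and in data exchange, background knowledge is commonly expressed by *existential rules*. Its consequences are computed by the *chase*, which applies the rules to the data and invents a value whenever a witness is needed. Invented values can enable further rule applications, so the process may run forever. Since the data changes while the rules stay fixed, the useful guarantee is termination on *all* databases.

**Example 1.** Let $R(z,x,y)$ say that $z$ is an assembly with left part $x$ and right part $y$. The following rule joins two assemblies that overlap in a part:
$$R(x,u,v)\wedge R(y,v,w)\rightarrow\exists z\,R(z,x,y).$$
From the fact $R(*,*,*)$, the oblivious chase builds assemblies of every height.

Termination on all databases is undecidable for finite sets of rules [11, 12], even for single-head rules over binary relations [4]. The reductions divide the work among several rules. In [11], for instance, one rule creates values, while Datalog rules compute over these values and decide whether it may fire again. Conjoining such rules into one destroys the reduction, since every step of the computation then creates a value. To our knowledge, decidability for a single rule has been open for each of the standard chase variants.

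**Example 2.** Modify Example 1 so that both outer parts must be the same self-contained element:
$$R(x,u,v)\wedge R(y,v,u)\wedge R(u,u,u)\rightarrow\exists z\,R(z,x,y).$$
This rule still applies to its own output, yet its chase stops on every database. To see why, start from $R(*,*,*)$ and write $0$ for "left part" and $1$ for "right part". From any created value, the paths $01$ and $10$ lead to the same place, while $00$ and $11$ lead to $*$. Every path of length three can be rearranged to contain $00$ or $11$, so heights are bounded.

We show that this kind of reasoning about paths is undecidable, and with it termination for one rule. Section 3 turns any system of length-preserving word equations and forbidden words into a rule. The rule terminates exactly when every long word can be rewritten to contain a forbidden one. The same section gives a polynomial-time algorithm for one binary head atom. Section 4 proves undecidability, using a rewriting system that simulates a hierarchy of larger ones. It also shows that the non-terminating rules of the reduction can be made to have undecidable query entailment.

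Together these results locate the boundary of decidability in terms of arity, head size and body size. Table 1 in Section 6 collects them. The proofs omitted from the body are in the appendices.

## 2 Preliminaries

**Rules and queries.** An *instance* is a finite set of facts over constants. A *rule*, also called a tuple-generating dependency, is a constant-free sentence $\forall\vec x\,(\varphi\rightarrow\exists\vec z\,\psi)$. Its *body* $\varphi$ and *head* $\psi$ are non-empty conjunctions of atoms, and its *frontier* is the set of variables they share. Conjunctive queries (CQs) are Boolean and may contain constants. Homomorphisms fix constants. A model of an instance and a rule is *universal* if it maps homomorphically into every such model.

**The chase.** A *trigger* is a homomorphism from the body into the current facts. *Firing* it adds the head, with fresh *nulls* for $\vec z$.

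- The *oblivious* chase proceeds in rounds, each firing all triggers not fired before. Its result is a universal model, so it satisfies exactly the entailed CQs.
- The *semi-oblivious* chase fires only one among the triggers that agree on the frontier.
- The *restricted* chase fires triggers one at a time, in a fair order, and only when the head is not yet satisfied.
- The *core* chase stops exactly when a finite universal model exists [8].

We study five *termination properties* of a rule. They require that, on every instance:

- (T1) the oblivious chase is finite;
- (T2) the semi-oblivious chase is finite;
- (T3) every restricted chase sequence is finite;
- (T4) some restricted chase sequence is finite;
- (T5) the core chase stops.

Each implies the next [12]. A rule is *bounded* if there is an $n$ such that the oblivious chase of every instance stops within $n$ rounds. Bounded rules satisfy (T1).

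**The critical instance.** The *critical instance* has one constant $*$ and all facts over it. Marnette [17] proved that (T2) holds if and only if the semi-oblivious chase of the critical instance is finite. We also use the following version of his argument.

**Lemma 1.** *Suppose that every head atom of $\sigma$ contains an existential variable. If the oblivious chase of the critical instance is finite, then $\sigma$ is bounded.*

*Proof.* Given an instance, send its constants to $*$. Inductively, send the nulls created by a trigger to those created by the image of that trigger. Every derived fact comes from exactly one trigger, and a trigger fires in the round after its latest body fact appears. By induction, facts created in round $n$ are therefore sent to facts created in round $n$. ∎

## 3 Reducing Nilpotency to Chase Termination

A *presentation* $P$ of degree $d\ge2$ consists of a finite alphabet $A$, a set of *equations* $u=v$ with $u,v\in A^d$, and a set of *forbidden* words in $A^d$. It is *quadratic* if $d=2$. We write $\equiv$ for the congruence on $A^*$ generated by the equations.

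A word is *dead* if it is equivalent to a word with a forbidden factor, and *live* otherwise. Factors of live words are live, and so are single letters. We call $P$ *nilpotent* if it has finitely many live words.

For the rest of this section, $A=\{0,1\}$. A *tree* is a ground term over the constants $*,c$ and a binary symbol $f$. Words act on trees letter by letter, with
$$f(t_0,t_1)\cdot a=t_a,\qquad c\cdot a=*\cdot a=*.$$
A tree $t$ *respects* $P$ if $t\cdot u=t\cdot v$ for every equation $u=v$, and $t\cdot w=*$ for every forbidden $w$. It is a *$P$-tree* if $t\cdot w$ respects $P$ for all words $w$. Both $*$ and $c$ are $P$-trees.

Take a variable $x_\bot$ and variables $x_w$ for $1\le|w|\le d$. Identify $x_u$ with $x_v$ for each equation $u=v$, and identify $x_w$ with $x_\bot$ for each forbidden $w$. The rule $\sigma_1(P)$ is
$$R(x_\bot,x_\bot,x_\bot)\wedge\bigwedge_{1\le|w|<d}R(x_w,x_{w0},x_{w1})\ \rightarrow\ \exists z\,R(z,x_0,x_1).$$
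Example 2 is this rule for the equation $01=10$ and the forbidden words $00$ and $11$.

A set $X$ of trees is *closed* if it contains $*$ and is closed under the action. For such a set, let
$$\mathrm{Inst}_1(X)=\{R(t,\,t\cdot0,\,t\cdot1): t\in X\}.$$

### 3.1 Variations on the Shape of the Rule

We define three more rules over the same identified variables, each with its own representation of closed sets.

**Two body atoms.** Let $w_1=0,w_2=1,w_3,\dots,w_r$ list the words of lengths $1$ to $d-1$. The rule $\sigma_2(P)$ is
$$\bigwedge_{a\in\{0,1\}}S(x_a,x_{aw_1},\dots,x_{aw_r},x_\bot)\ \rightarrow\ \exists z\,S(z,x_{w_1},\dots,x_{w_r},x_\bot).$$
In $\mathrm{Inst}_2(X)$, each $t\in X$ contributes the fact $S(t,t\cdot w_1,\dots,t\cdot w_r,*)$.

**Two binary relations.** We obtain $\sigma_3(P)$ and $\mathrm{Inst}_3(X)$ from $\sigma_1(P)$ and $\mathrm{Inst}_1(X)$ by replacing each $R(y,y_0,y_1)$ with $E_0(y,y_0)\wedge E_1(y,y_1)$.

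**One binary relation.** Give each variable $y$ two companions $y',y''$, and put
$$\Delta(y)=E(y,y')\wedge E(y',y'')\wedge E(y'',y)\wedge E(y,y'').$$
The body of $\sigma_4(P)$ contains $\Delta(y)$ for each body variable $y$ of $\sigma_1(P)$. It also contains $E(y,y_0)\wedge E(y',y_1)$ for each body atom $R(y,y_0,y_1)$. The head is
$$\exists z,z',z''\ \ \Delta(z)\wedge E(z,x_0)\wedge E(z',x_1).$$
In $\mathrm{Inst}_4(X)$, each $t\in X$ contributes $\Delta(t)$, $E(t,t\cdot0)$ and $E(t',t\cdot1)$. Here $*'=*''=*$, while $t',t''$ are new distinct values for $t\neq*$.

For each $i$, $\mathrm{Inst}_i(\{*\})$ is the critical instance. We put $D_i=\mathrm{Inst}_i(\{*,c\})$. Thus $D_1=\{R(*,*,*),R(c,*,*)\}$.

**Theorem 1.** *Let $1\le i\le4$. Up to the names of nulls, the oblivious chase of $D_i$ under $\sigma_i(P)$ is $\mathrm{Inst}_i(X)$, where $X$ is the set of all $P$-trees. The same holds for the critical instance and the $P$-trees without $c$.*

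*Proof.* We claim the following for every closed $X$. The triggers in $\mathrm{Inst}_i(X)$ correspond bijectively to the trees $t=f(t_0,t_1)$ that respect $P$ and have $t_0,t_1\in X$. Moreover, if the null for $z$ is named $t$, then firing the trigger adds the facts contributed by $t$. The theorem follows from this claim by induction on rounds.

Consider $i=1$. Each value is the first argument of exactly one fact, and only $*$ is its own child. Let $h$ be a trigger and put $t=f(h(x_0),h(x_1))$. Then $h(x_\bot)=*$, and $h(x_w)=t\cdot w$ by induction on $|w|$. Conversely, this assignment is consistent with the identifications exactly when $t$ respects $P$, and in that case it is a trigger. The other cases are in Appendix A.1. ∎

A *path system* is a finite conjunction of conditions $y\cdot u=y'\cdot v$ and $y\cdot u=c$, where the variables range over trees. In each representation a CQ formula defines the relation $\{(t,t\cdot0,t\cdot1):t\in X\}$ (see Appendix A.1). Chaining copies of this formula and identifying endpoints gives the following.

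**Corollary 1.** *From a path system $\Phi$ one can compute a CQ that is entailed by $D_i$ and $\sigma_i(P)$ if and only if $\Phi$ has a solution in $P$-trees.*

We will build solutions from languages. Call $L\subseteq A^*$ *admissible* if it is finite, prefix-free, closed under $\equiv$, and consists of live words. Each quotient $w^{-1}L=\{v:wv\in L\}$ is then admissible too. Define $\tau(\emptyset)=*$, $\tau(\{\varepsilon\})=c$, and otherwise
$$\tau(L)=f\big(\tau(0^{-1}L),\tau(1^{-1}L)\big).$$

**Lemma 2.** *If $L$ is admissible, then $\tau(L)\cdot w=\tau(w^{-1}L)$ for every $w$, and $\tau(L)$ is a $P$-tree.*

*Proof.* The identity holds for letters in each of the three cases, and hence for words. We have $u^{-1}L=v^{-1}L$ for every equation $u=v$, and $w^{-1}L=\emptyset$ for every forbidden $w$. So $\tau(L)$ respects $P$. The same argument applies to every quotient of $L$. ∎

**Corollary 2.** *If $P$ is nilpotent, then $\sigma_i(P)$ is bounded. Otherwise $\sigma_i(P)$ has none of the properties (T1)–(T5).*

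*Proof.* If $t$ is a $P$-tree, then $u\equiv v$ implies $t\cdot u=t\cdot v$, and $t\cdot w=*$ for every dead $w$. So for nilpotent $P$ the $P$-trees have bounded height, and there are finitely many of them. Theorem 1 and Lemma 1 give boundedness.

Otherwise there are arbitrarily long live words $w$. The class of such a word is admissible, so by Lemma 2 the query for $y\cdot w=c$ is entailed. A finite universal model for $D_i$ would satisfy all these queries, and it would map into $\mathrm{Inst}_i(X)$ for some finite closed $X$. There the queries fail for long $w$. ∎

### 3.2 A Tractable Case

A head consisting of one binary atom gives each new value at most one child, which leaves no room for the construction above.

**Theorem 2.** *For rules whose head is one atom of arity at most two, each of (T1)–(T5) is decidable in polynomial time.*

The main case is a head $\exists z\,E(z,x)$. There, (T2)–(T5) all fail exactly when the connected component of $x$ in the body maps to a directed path starting at $x$. Property (T1) needs one more syntactic test. The proof is in Appendix A.2.

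## 4 Lower Bounds

We can now state the main result. Turing machines are started on the empty tape.

**Theorem 3.** *From a Turing machine $M$ one can compute a presentation $P$ over $\{0,1\}$ such that, for $1\le i\le 4$:*

1. *if $M$ halts, then $\sigma_i(P)$ is bounded;*
2. *if $M$ does not halt, then it is undecidable whether a given CQ is entailed by $D_i$ and $\sigma_i(P)$.*

**Corollary 3.** *Let $\mathcal K$ be a class of rules that contains all bounded rules. Suppose that CQ entailment is decidable for each fixed rule of $\mathcal K$ and each fixed instance. Then the halting problem reduces to membership in $\mathcal K$, for single rules of each of the four shapes of Section 3.*

*Proof.* The rule $\sigma_i(P)$ of Theorem 3 belongs to $\mathcal K$ exactly when $M$ halts. ∎

The corollary applies to boundedness and to each of (T1)–(T5). For (T1) and (T2) the critical instance gives a semi-decision procedure, so these problems are $\Sigma^0_1$-complete. The corollary also applies to the bounded treewidth and finite unification classes of [3], and to finite controllability.

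The core of the proof is the following statement about presentations.

**Theorem 4.** *From a Turing machine $M$ one can compute a quadratic presentation $P_M$ such that:*

1. *if $M$ halts, then $P_M$ is nilpotent;*
2. *if $M$ does not halt, then there are letters $a_1,a_2,\dots$ such that every word $a_n\cdots a_1$ is live, and $a_n$ is computable from $n$ in time polynomial in $\log n$.*

*Proof outline.* The usual encoding of configurations as words does not suffice. When $M$ halts, *every* long word must die, including pieces of tape that contain no head.

We adapt the self-simulation method of Gács [10] and of Durand, Romashchenko and Shen [9]. We build presentations $P_K,P_{K+1},\dots$ in which a block of letters of $P_k$ represents one letter of $P_{k+1}$. Two adjacent blocks can run a reversible computation that applies an equation of $P_{k+1}$. In a live word, every computation away from the ends can be completed or undone. Hence long live words at one level yield long live words at the next, and conversely.

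Level $k$ forbids all pairs of letters if $M$ halts within $k$ steps. Nilpotency then propagates down to $P_M=P_K$. Appendices B.1 and B.2 give the full proof. ∎

To derive Theorem 3, we add to each letter a symbol from one of two stacks and encode the resulting alphabet in binary. Both steps preserve nilpotency. A path system can then describe a two-stack machine that prepends $a_{n+1}$ to the current word whenever it needs another memory cell. If $M$ does not halt, these words stay live, and the path system has a solution in finite trees exactly when the machine stops. Appendix B.3 gives the full proof.

## 5 Related Work

Chase termination on a given instance was proved undecidable in [8, 17]. For termination on all instances, the closest results are those of Gogacz and Marcinkowski [11], Grahne and Onet [12], and Bednarczyk, Ferens and Ostropolski-Nalewaja [4]. Carral et al. [7] show that (T3) is $\Pi^1_1$-complete for rule sets. Larroque and Manière [14] prove undecidability within a class of rule sets that has decidable entailment. As they do, we treat all variants at once by proving oblivious termination in one case and excluding finite universal models in the other. All these reductions use several rules.

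Single rules have been studied for other problems. Baget, Leclère and Mugnier [2] show that entailment is undecidable with one rule, and that the abstract decidable classes cannot be recognized among rule sets. Marcinkowski [16] shows that uniform boundedness is undecidable for one Datalog rule. This already makes first-order rewritability undecidable for one rule, but a Datalog rule always has a finite chase. On the positive side, (T1)–(T5) are decidable for rules with one body atom and one head atom [6, 15].

The method behind Theorem 4, in which higher levels run a machine for longer, comes from the proof of undecidability of the domino problem in [9]. Our blocks use Bennett's technique of computing, copying and uncomputing [5]. Hierarchical tilings were used to control all long words of a finitely presented semigroup by Ivanov-Pogodaev and Kanel-Belov [13], and a finitely presented nil algebra that is not nilpotent is constructed in [18]. We use no results from these two works. Theorem 4 serves here as a tool, and we prove it in the form that we need.

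## 6 Summary and Conclusion

Restricting an ontology to one rule does not make chase termination decidable. Nor does it make decidable any other condition that includes the bounded rules and guarantees decidable entailment.

| Head atoms | Restriction on the single rule | (T1)–(T5) | Source |
|---|---|---|---|
| 1 | head of arity at most two | polynomial time | Theorem 2 |
| 1 | one ternary relation | undecidable | Theorem 3, $\sigma_1$ |
| 1 | one body atom | decidable | [6, 15] |
| 1 | two body atoms, one relation | undecidable | Theorem 3, $\sigma_2$ |
| 2 | two binary relations | undecidable | Theorem 3, $\sigma_3$ |
| 6 | one binary relation | undecidable | Theorem 3, $\sigma_4$ |

*Table 1: Termination of a single rule on all instances.*

For (T3)–(T5) we have proved $\Sigma^0_1$-hardness, and we leave open whether one rule attains the higher degrees known for rule sets. We have also not tried to minimize the head in the last row.

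## A Detailed Proofs from Section 3

### A.1 Proof of Theorem 1: The Remaining Shapes

We prove the claim about triggers for $i=2,3,4$. We also give the formulas used for Corollary 1.

**Case $i=2$.** Each value is the first argument of exactly one fact. So a trigger with $h(x_a)=t_a$ has $h(x_{aw})=t_a\cdot w$ and $h(x_\bot)=*$. This is the same assignment as for $i=1$, and the head adds the fact contributed by $f(t_0,t_1)$. The projection of $S$ onto its first three positions defines the child relation.

**Case $i=3$.** Each value $t$ has exactly one $E_a$-successor, namely $t\cdot a$. So $E_0(y,y_0)\wedge E_1(y,y_1)$ defines the child relation, and the argument for $i=1$ applies.

**Case $i=4$.** The strongly connected components of $\mathrm{Inst}_4(X)$ are $\{*\}$ and the sets $\{t,t',t''\}$ for $t\ne*$. Each of the latter induces a copy of $\Delta$.

Since $\Delta(y)$ is strongly connected, a match of it lies in one component. Any two variables of $\Delta(y)$ are adjacent, so a match into a loop-free component is an isomorphism. In $\Delta(y)$, only $y$ has out-degree two and only $y''$ has in-degree two. Hence every match sends $(y,y',y'')$ to $(t,t',t'')$ for some $t\in X$.

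Within $X$, the only successor of $t$ is $t\cdot0$, and the only successor of $t'$ is $t\cdot1$. Thus
$$\Delta(y)\wedge\Delta(y_0)\wedge\Delta(y_1)\wedge E(y,y_0)\wedge E(y',y_1)$$
defines the child relation, and the values of the companions are determined. The triggers of $\sigma_4(P)$ therefore correspond bijectively to those of $\sigma_1(P)$. We name their nulls $t,t',t''$. ∎

### A.2 Proof of Theorem 2: One Binary Head Atom

A rule without existential variables satisfies (T1). Assume from now on that the rule has one.

**Empty frontier.** The semi-oblivious chase fires at most once, so (T2) holds. Each oblivious firing adds an isolated copy of the head atom.

Suppose that some connected component of the body maps into the head atom. On the critical instance, each new copy then gives a new trigger, with the other components sent to $*$. So (T1) fails. If no component maps into the head atom, the chase of the critical instance has only one trigger, and (T1) holds by Lemma 1.

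**Non-empty frontier.** Up to reversing a relation, the head is $\exists z\,E(z,x)$. Call the body *layered* if the component of $x$ contains only $E$-atoms and has a map $\lambda$ from its variables to $\mathbb N$ such that $\lambda(x)=0$ and $\lambda(y')=\lambda(y)+1$ for each of its atoms $E(y,y')$.

Suppose that the body is layered, and add $E(c,*)$ to the critical instance. In the oblivious chase, every value has exactly one $E$-successor. For each value $v$ there is a trigger that sends each $y$ in the component of $x$ to the $\lambda(y)$-th successor of $v$, and all other variables to $*$. So the chase contains arbitrarily long paths ending in $c$, and so does every model. A finite model must then have a cycle from which $c$ is reachable. The chase has no such cycle. Hence no finite model is universal, and (T1)–(T5) all fail.

Suppose that the body is not layered. The oblivious chase of the critical instance is a tree directed towards a loop at $*$, and relations other than $E$ hold only at $*$. Define the height of a value as its distance to $*$. Let $n$ be the number of body variables.

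If height $n+1$ were reached, consider a trigger that reaches it in the earliest round. It sends $x$ to height $n$ and every variable to height at most $n$. An $E$-atom changes the height by at most one, so the component of $x$ avoids $*$ and contains only $E$-atoms. Then $n$ minus the height is a layering, a contradiction. So heights are bounded. The semi-oblivious chase has at most one value of each height, which gives (T2)–(T5).

It remains to decide (T1) in this case.

- Suppose that some variable $y\ne x$ occurs only in first positions of $E$-atoms. Sending $y$ to any value of height one, and all other variables to $*$, creates another value of height one. So (T1) fails.
- Otherwise every variable is reachable along $E$-atoms from $x$, from a directed cycle, or from a variable of an atom over another relation. Variables of the last two kinds are sent to $*$. A trigger is thus determined by the value of $x$, the two chases of the critical instance coincide, and (T1) holds by Lemma 1.

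All these tests take polynomial time. ∎

## B Detailed Proofs from Section 4

### B.1 Simulating One Presentation by Another

Let $C$ be a Boolean circuit with inputs $X,Y,X',Y'\in\{0,1\}^m$. It has $s$ gates of fan-in at most two, listed in topological order, and two of them are outputs called *eq* and *zero*. We say that $C$ *describes* a quadratic presentation $P'$ over the alphabet $\{0,1\}^m$ if:

- *eq* is $1$ exactly when $XY=X'Y'$ or $X'Y'=XY$ is an equation of $P'$;
- *zero* is $1$ exactly when $XY$ is forbidden.

For every circuit $C$ of this format we construct a quadratic presentation $\mathrm{Sim}(C)$.

**Blocks.** A *cell* has a content in $\Gamma=\{0,1\}^4$, consisting of a *main* bit and three *carrier* bits. A *block* has $N=2m+s+2$ cells, with addresses $0,\dots,N-1$. Its main bits are, in order, $m$ *data* bits, $m$ *scratch* bits, $s$ *work* bits, a *control* bit and a *flag*.

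A cell is *clean* if its carriers are $0$ and, when its address is at least $2m$, its main bit is $0$. A block is clean if all its cells are.

**A reversible program.** Consider two adjacent blocks with data $X,Y$ and scratch $X',Y'$. We use the work bits, control bit and flag of the first block only. Let Eval be the sequence of operations that, for $j=1,\dots,s$, adds to work bit $j$ the value of gate $j$, computed from the bits holding its inputs. Additions are modulo two. The program is:

1. Run Eval. Add *eq* to the control bit and *zero* to the flag. Run Eval backwards.
2. Exchange each of the $2m$ data bits with its scratch bit if the control bit is $1$.
3. Run Eval. Add *eq* to the control bit. Run Eval backwards.

There are $4s+2m+3$ operations, each a bijection on at most three main bits. Let $\Pi$ be the resulting permutation of $\Gamma^{2N}$.

If $C$ describes $P'$, then *eq* is symmetric, so part 3 clears the control bit. For the contents $\chi$ of two clean blocks we therefore have:

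> (★) If $XY$ is forbidden, then the flag of $\Pi(\chi)$ is $1$. Otherwise $\Pi(\chi)$ is clean. In that case it is $\chi$ with data and scratch exchanged if an equation relates $XY$ and $X'Y'$, and it is $\chi$ if none does.

**Making the program local.** A head makes round trips $0,1,\dots,2N-1,\dots,1,0$ over the $2N$ cells. Let $p(t)$ be its position at time $t$. Step $t$ leads from time $t-1$ to time $t$. It applies a permutation $\pi_t$ of $\Gamma^2$ to the cells $j_t$ and $j_t+1$, where $j_t=\min(p(t-1),p(t))$.

The first and last round trips apply only identities. Each of the others performs one operation of the program, as follows.

- When the head moves right from the cell holding the $i$-th operand, it first exchanges that main bit with the cell's $i$-th carrier bit.
- Every rightward step then exchanges the carriers of its two cells. No operand lies in the last cell, so the operands arrive in that cell's carriers.
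- The first leftward step begins by applying the operation to these carriers.
- Every leftward step undoes the corresponding rightward step.

The trip thus performs the operation and changes nothing else.

The total time is $T=(4N-2)(4s+2m+5)$. Write $\Pi_t$ for the composition of the first $t$ steps, so that $\Pi_T=\Pi$. A time $0<t<T$ is *inner* if $2N-1\le t\le T-2N+1$. The other times with $0<t<T$ are *early* or *late*, according to the side on which they lie.

**Labels.** Consider a directed graph with nodes $O_i$ for $i$ modulo $N$, and nodes $U_j,V_j$ for $0<j<2N$. Put $U_0=V_{2N}=O_0$. Its edges, called *labels*, are:

| Label | Range | From | To |
|---|---|---|---|
| $\mathsf{idle}_i$ | $0\le i<N$ | $O_i$ | $O_{i+1}$ |
| $\mathsf{left}_j$ | $0\le j\le 2N-2$ | $U_j$ | $U_{j+1}$ |
| $\mathsf{right}_j$ | $1\le j\le 2N-1$ | $V_j$ | $V_{j+1}$ |
| $\mathsf{head}_t$ | $t$ inner | $U_{p(t)}$ | $V_{p(t)+1}$ |
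| $\mathsf{head}_t$ | $t$ early or late | $U_{p(t)}$ | $O_{p(t)+1}$ |

For $0\le t\le T$ we define a path $\Lambda_t$ of length $2N$ from $O_0$ to $O_0$. The paths $\Lambda_0=\Lambda_T$ consist of idle labels. For $0<t<T$, position $j$ of $\Lambda_t$ carries:

- $\mathsf{left}_j$ if $j<p(t)$;
- $\mathsf{head}_t$ if $j=p(t)$;
- $\mathsf{right}_j$ if $j>p(t)$ and $t$ is inner;
- $\mathsf{idle}_{j\bmod N}$ otherwise.

The paths $\Lambda_{t-1}$ and $\Lambda_t$ agree outside positions $j_t$ and $j_t+1$.

Every path with $2N$ edges meets an $O$-node. A path between consecutive visits to $O$-nodes is either one idle label or a *session at time $t$*. A session is all of $\Lambda_t$ if $t$ is inner, and the prefix of $\Lambda_t$ ending at the head otherwise. Sessions start at $O_0$.

**The presentation.** A letter of $\mathrm{Sim}(C)$ is a label paired with a content in $\Gamma$. A pair of letters is forbidden if its labels do not form a path, or if it contains an idle letter that is not clean. There are two kinds of equations.

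*Step equations.* For $1\le t\le T$, $j=j_t$ and $\pi_t(\gamma,\delta)=(\gamma',\delta')$,
$$(\Lambda_{t-1}[j],\gamma)\,(\Lambda_{t-1}[j+1],\delta)=(\Lambda_t[j],\gamma')\,(\Lambda_t[j+1],\delta').$$

*Scratch equations.* For $m\le i<2m$, and with $\bar\gamma$ obtained from $\gamma$ by flipping the main bit,
$$(\mathsf{idle}_i,\gamma)\,(\mathsf{idle}_{i+1},\delta)=(\mathsf{idle}_i,\bar\gamma)\,(\mathsf{idle}_{i+1},\delta).$$

The two sides of every equation are paths with the same endpoints. For $X\in\{0,1\}^m$, let $\beta(X)$ be the clean idle block with data $X$ and scratch $0^m$.

**Lemma 3.** *Suppose that $C$ describes $P'$.*

1. *If $X_1\cdots X_n$ is live in $P'$, then $\beta(X_1)\cdots\beta(X_n)$ is live in $\mathrm{Sim}(C)$.*
2. *If $P'$ is nilpotent, then so is $\mathrm{Sim}(C)$.*

*Proof of 1.* Let $w$ be a word whose labels form a path from $O_0$ to $O_0$. Define $\mathrm{reset}(w)$ by replacing each session with idle letters. Early and late sessions keep their contents. A session at an inner time $t$ with contents $\chi$ receives the contents $\Pi_t^{-1}(\chi)$.

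Call such a word $w$ *good* if $\mathrm{reset}(w)$ consists of clean blocks whose data form a live word of $P'$. The word in the statement is good. A good word has no forbidden pair, since resetting leaves its idle letters unchanged. It therefore suffices to show that equations, used in either direction, preserve goodness. They clearly preserve the path condition.

A scratch equation changes one scratch bit of the reset word, which is harmless.

Now consider a step equation. Each of its sides either contains the head of a session or has labels $\mathsf{idle}_0\,\mathsf{idle}_1$. So applying it moves one session by one time step, or creates or removes a session of length two.

If $t\le T-2N+1$, step $t$ leaves the reset word unchanged. This follows from the definition of reset, since $\Pi_t$ is the identity for $t\le2N-1$. The same holds if $t>T-2N+2$, since then $\pi_t$ is the identity and no inner time is involved.

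There remains the step between the last inner time and the first late time. It changes the reset word by applying $\Pi$ or $\Pi^{-1}$ to the contents $\chi$ of two adjacent clean blocks. Their data pair lies in a live word, so it is not forbidden. By (★), $\Pi(\chi)$ is clean and gives an equivalent data word, which is again live. Applying (★) once more gives $\Pi(\Pi(\chi))=\chi$. Hence $\Pi^{-1}(\chi)=\Pi(\chi)$, and both directions preserve goodness.

*Proof of 2.* Let $w$ be a long live word. Its labels form a path. Deleting at most $2N$ letters at each end leaves a concatenation of idle letters and sessions.

Run each early session backwards to time $0$, and each other session forwards to time $T$. These steps use only letters of the session concerned. Then delete fewer than $N$ further letters at each end. We obtain a live word consisting of $n\ge |w|/N-6$ idle blocks, which must be clean.

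Suppose that its data word were dead in $P'$. Take a shortest derivation from it to a word with a forbidden pair. We can reproduce each step $XY\to X'Y'$ by setting the scratch bits of the two blocks to $X',Y'$ and running steps $1,\dots,T$. By minimality $XY$ is not forbidden, so (★) applies and yields clean blocks with data $X',Y'$. Finally we run the program on the forbidden pair. This leaves an idle letter with its flag set, contradicting liveness.

So the data word is live. This bounds $n$, and hence $|w|$. ∎

### B.2 Proof of Theorem 4: Closing the Hierarchy

Fix a one-tape universal machine $\mathcal U$ that simulates each fixed machine with polynomial overhead. We use the standard tableau circuit for $n$ steps of $\mathcal U$ (see [1, Chapter 6]). It is an array of $O(n^2)$ copies of a fixed circuit. Its size, and the type and inputs of its $j$-th gate, are computable in time polynomial in $\log n$.

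Put $n_k=2^{\lceil\sqrt k\rceil}$. Let $g$ and $M$ be machine codes of length at most $k$. Define a circuit $C(g,M,k)$ with inputs $X,Y,X',Y'\in\{0,1\}^k$ as follows. It runs $\mathcal U$ for $n_k$ steps, with program $g$ and input $\langle g,M,XYX'Y'\rangle$, and returns the first two tape bits as *eq* and *zero*. The strings $g$ and $M$ are hardwired into the first row of the tableau.

This circuit has $2^{O(\sqrt k)}$ gates. Its size and any specified gate are computable in time polynomial in $k$, uniformly in $g$ and $M$.

A letter of $\mathrm{Sim}(C(g,M,k+1))$ consists of a label type, an index of $O(\sqrt k)$ bits, and four content bits. So for all $k$ above an absolute constant, these fields can be padded to a code of exactly $k$ bits. For such $k$ the input of $\mathcal U$, which has length $O(k)$, also fits in the tableau.

Define a quadratic presentation $P(g,M,k)$ over $\{0,1\}^k$:

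- If $M$ halts within $k$ steps, it has no equations and forbids all pairs.
- Otherwise it is $\mathrm{Sim}(C(g,M,k+1))$ written in this code. In addition, it forbids every pair containing a string that is not a code.

Let $G$ be a machine that, on input $\langle g,M,XYX'Y'\rangle$ with $|X|=k$, outputs the bits *eq* and *zero* for $P(g,M,k)$. We can take $G$ to run in time polynomial in $k$. Indeed, it simulates $M$ for $k$ steps and decodes four letters. Forbidden pairs and scratch equations are recognized by arithmetic on indices. A step equation contains a head label, which leaves at most two candidates for $t$. To compute $\pi_t$, the machine needs one operation of the reversible program, and hence at most one gate of $C(g,M,k+1)$. In particular, $G$ never executes $g$.

Now let $g$ be the code of $G$. The simulation of $G$ by $\mathcal U$ takes polynomial time. So there is an absolute constant $k_0\ge|g|$, above the previous threshold, such that the simulation finishes within $n_k$ steps whenever $k\ge K:=\max(k_0,|M|)$. For these $k$, the circuit $C(g,M,k)$ describes $P_k:=P(g,M,k)$. We set $P_M=P_K$, which is computable from $M$.

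If $M$ does not halt within $k\ge K$ steps, then Lemma 3 applies to $P_k$ and $P_{k+1}$. The strings that are not codes do not affect it, since they occur in no equation and in no live word of length two or more.

**If $M$ halts,** then $P_k$ is nilpotent as soon as $k$ reaches the halting time. Downward induction with Lemma 3(2) shows that $P_K$ is nilpotent.

**If $M$ does not halt,** let $\beta_k$ be the morphism that replaces each letter of $P_{k+1}$ by its block in $P_k$, and let $N_k\ge2$ be the block length. By Lemma 3(1), $\beta_k$ preserves liveness. All its blocks end with the same letter $o_k=(\mathsf{idle}_{N_k-1},0000)$.

Single letters are live, so the words
$$W_k=\beta_K(\beta_{K+1}(\cdots\beta_{k-1}(o_k)\cdots))$$
are live in $P_K$. Each $W_k$ is a suffix of $W_{k+1}$, and $|W_k|\ge2^{k-K}$. Let $a_n$ be the $n$-th letter from the right in any sufficiently long $W_k$. Then $a_n\cdots a_1$ is live.

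To compute $a_n$, take $k=K+\lceil\log_2n\rceil$ and write $n-1$ in the mixed radix $N_K,\dots,N_{k-1}$. Starting from $o_k$, descend through the levels, each time selecting the letter of the block indicated by the corresponding digit, counted from the right. For fixed $M$, this takes time polynomial in $\log n$. ∎

### B.3 Proof of Theorem 3: From Nilpotency to Entailment

Let $P_M$ be given by Theorem 4, and let $A$ be its alphabet.

**Adding two stacks.** Let $B_1,B_2$ be disjoint copies of a fixed tape alphabet consisting of $0$, $1$, a blank and two end markers. Put $B=B_1\cup B_2$. A word $g\in B^*$ represents two stacks, namely its projections to $B_1$ and $B_2$, with their tops on the left.

We write words over $A\times B$ as pairs $(u,g)$ with $|u|=|g|$. The quadratic presentation $P^\times$ has:

- the equations $(u,g)=(v,g)$, for each equation $u=v$ of $P_M$ and each $g\in B^2$;
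- the equations $(u,bb')=(u,b'b)$, for $u\in A^2$, $b\in B_1$ and $b'\in B_2$;
- the forbidden words $(u,g)$, for $u$ forbidden in $P_M$ and $g\in B^2$.

Thus $(u,g)\equiv(v,h)$ exactly when $u\equiv v$ and $g,h$ represent the same stacks. Moreover, $(u,g)$ is live exactly when $u$ is.

**Passing to two letters.** Give the letters of $A\times B$ distinct binary names $b_1\cdots b_r$, and encode them by
$$\kappa(b_1\cdots b_r)=110\,b_10\,b_20\cdots b_r0.$$
Each code word has length $\ell=2r+3$. In a concatenation of code words, $11$ occurs only at the start of a code word.

Let $P$ be the following presentation of degree $2\ell$ over $\{0,1\}$. Its equations are the codes of the equations of $P^\times$. Its forbidden words are the codes of those of $P^\times$, together with all words of length $2\ell$ that are not factors of a concatenation of code words.

Any occurrence of a code word in $\kappa(w)$ is aligned. Hence the words equivalent to $\kappa(w)$ are the $\kappa(w')$ with $w'\equiv w$, and $\kappa(w)$ is live exactly when $w$ is.

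**The halting case.** Consider a live word of $P$ of length at least $2\ell$. It has a code word starting within its first $\ell$ positions. Any factor of length $2\ell$ that starts with a code word consists of two code words. So the word has the form $\alpha\,\kappa(w)\,\alpha'$, with $|\alpha|,|\alpha'|<\ell$ and $w$ live.

If $M$ halts, then $P_M$ is nilpotent, and therefore so are $P^\times$ and $P$. Corollary 2 gives part 1 of the theorem.

**Two-stack machines.** Now fix a machine $M$ that does not halt, and let $a_1,a_2,\dots$ be as in Theorem 4. We use deterministic machines with configurations $(q,g)$, where $q$ is a state and $g\in B^*$ represents the stacks. Each non-final state has one instruction, of one of two kinds.

- *Transfer.* Pop the top symbol $b$ of a specified stack. Push a symbol $d_b\in B$ on the stack to which $d_b$ belongs, and enter a state $q_b$. The machine blocks if the specified stack is empty.
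- *Grow.* Push a specified symbol $d\in B$, print a specified letter $a\in A$, and enter a state $q'$.

With the stacks holding the two sides of a tape, transfers simulate a Turing machine working between end markers. A grow instruction inserts a cell.

Choose $n_0$ so that, for every $n\ge n_0$, a tape of $n$ cells suffices to count its cells and compute $a_{n+1}$. This is possible by Theorem 4(2).

Let $H$ be a one-tape machine over $0$, $1$ and the blank, whose halting we wish to test. By adding a step counter, we may assume that $H$ uses unbounded space if it does not halt. From $H$ we compute a two-stack machine that starts in a configuration $(q_0,g_0)$ with $|g_0|=n_0$ and repeats the following, where $n$ is the current tape length:

1. Clear the tape and run $H$ until it halts or runs out of space.
2. If $H$ has halted, enter the final state.
3. Otherwise compute $a_{n+1}$, and insert a blank cell while printing $a_{n+1}$.

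This run never blocks, and it prints $a_{n_0+1},a_{n_0+2},\dots$ in order. It reaches the final state if $H$ halts. Otherwise its tape grows without bound.

**The path system.** The system $\Phi_H$ has a variable $y_q$ for each state. Its conditions are:

1. $y_{q_0}\cdot\kappa(a_{n_0}\cdots a_1,\,g_0)=c$;
2. $y_q\cdot\kappa(a,b)=y_{q_b}\cdot\kappa(a,d_b)$, for each transfer state $q$, each symbol $b$ of its stack, and each $a\in A$;
3. $y_q=y_{q'}\cdot\kappa(a,d)$, for each grow state $q$ with instruction $(d,a,q')$.

We claim that $\Phi_H$ has a solution in $P$-trees if and only if $H$ halts. By Corollary 1, this proves part 2 of the theorem.

**A solution implies halting.** Let $(t_q)$ be a solution. We show that each configuration $(q,g)$ of the run, with $n=|g|$, satisfies
$$t_q\cdot\kappa(a_n\cdots a_1,\,g)=c.$$
Since $t_q$ is a $P$-tree, the left side does not depend on how $g$ interleaves the stacks.

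Condition 1 gives the identity at the start. At a transfer, we may assume that $g$ begins with the popped symbol, and condition 2 preserves the identity. At a grow instruction the printed letter is $a_{n+1}$, and condition 3 preserves it.

The finitely many trees $t_q$ send all sufficiently long words to $*$. So $n$ is bounded along the run, and $H$ halts.

**Halting implies a solution.** Let $n_1$ be the tape length at the end of the run, and put $W=a_{n_1}\cdots a_1$. Let $L_q$ consist of the words $(u,g)$ with the following property: the machine started in $(q,g)$ reaches the final state, printing some letters $e_1,\dots,e_j$ in this order, and
$$e_j\cdots e_1\,u\equiv W.$$

We check that $L_q$ is admissible for $P^\times$.

- It is finite, since $|u|\le n_1$.
- Its words are live, since $W$ is live.
- It is closed under $\equiv$, since membership depends only on the class of $u$ and on the two stacks.
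- It is prefix-free. Suppose that it contains both $(u,g)$ and $(uu',gg')$. The run from $(q,g)$ never pops an empty stack, so the run from $(q,gg')$ executes the same instructions and prints the same letters. Comparing lengths with $W$ gives $u'=\varepsilon$.

It follows that $\kappa(L_q)$ is admissible for $P$. Put $t_q=\tau(\kappa(L_q))$. By Lemma 2, $t_q$ is a $P$-tree, and for every word $w$ over $A\times B$,
$$t_q\cdot\kappa(w)=\tau\big(\kappa(w^{-1}L_q)\big).$$

The word $(a_{n_0}\cdots a_1,g_0)$ belongs to the prefix-free set $L_{q_0}$. The corresponding quotient is therefore $\{\varepsilon\}$, which gives condition 1.

For a transfer state, $(q,bg)$ moves to $(q_b,d_bg)$ without printing. So $(a,b)^{-1}L_q=(a,d_b)^{-1}L_{q_b}$, which gives condition 2.

For a grow state, $(u,g)\in L_q$ holds exactly when $(au,dg)\in L_{q'}$. So $L_q=(a,d)^{-1}L_{q'}$, which gives condition 3. ∎
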